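\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp bounds for Hessian loci of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
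Let $f$ define a smooth cubic hypersurface in $\bP^n$ which is not of Thom-Sebastiani type. For every $2\leq k\leq n-1$, we prove that the locus where the Hessian matrix of $f$ has rank at most $k$ has dimension at most $k-2$, and that its components of dimension $k-2$ have total degree at most $\binom{n+2}{k}$. Both bounds are sharp. The degree bound is attained for some $k\leq n-2$ exactly when $f$ has Waring rank $n+2$, which extends Sylvester's pentahedral theorem to every dimension. Finally, we construct smooth cubic fourfolds whose Hessian matrix has rank three along a curve of genus three and never has smaller rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bK$ be an algebraically closed field of characteristic $0$, and let $f\in\bK[x_0,\dots,x_n]$ be a cubic form defining a smooth hypersurface $X\subset\bP^n$. Its Hessian matrix $H_f$ determines the \emph{Hessian loci}
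$$\cD_k(f)=\{[x]\in\bP^n \mid \rk H_f(x)\leq k\}.$$
The locus $\cD_n(f)$ is the Hessian hypersurface, and $\cD_{n-1}(f)$ is its singular locus. These loci were studied for surfaces in \cite{Seg,DVG}, for threefolds by Adler in \cite{AR}, and in any dimension by Bricalli, Favale and Pirola in \cite{BFP2,BFP3}.

One always has $\dim\cD_k(f)\leq k-1$. Equality holds for some $1\le k\leq n-1$ when $f$ is of \emph{Thom-Sebastiani type}, that is, a sum of two forms in disjoint sets of variables after a linear change of coordinates. The converse was proved for $k=1$ in \cite{BF}, and for $k=n-1$ with $n\leq5$ in \cite{BFP3}. For $k=2$ and $n\geq3$, Bricalli \cite[Theorem A]{Bri} showed that if $\cD_2(f)$ is a curve, then either $f$ is of Thom-Sebastiani type or $\dim\cD_{n-1}(f)=n-2$. This settles the case $k=2$ for $n\leq5$.

We determine how large the Hessian loci of the remaining cubics can be, in dimension and in degree, for all $n$ and $k$. Let $d_k(f)$ be the sum of the degrees of the $(k-2)$-dimensional irreducible components of $\cD_k(f)$, taken with their reduced structure.

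\begin{THA}
Let $f$ define a smooth cubic hypersurface in $\bP^n$, $n\geq3$, and assume that $f$ is not of Thom-Sebastiani type. Then, for every $2\leq k\leq n-1$,
$$\dim\cD_k(f)\leq k-2\qquad\text{and}\qquad d_k(f)\leq\binom{n+2}{k}.$$
Both bounds are attained for all $n$ and $k$.
\end{THA}

For $k=2$, this removes the second alternative and the restriction on $n$ from Bricalli's theorem, and it shows that $\cD_2(f)$ has at most $\binom{n+2}{2}$ points. For $k=n-1$, the dimension bound is the statement expected in \cite{BFP3,Bri}. For $k\leq n-2$, the number $k-2$ exceeds the expected dimension $n-\binom{n-k+2}{2}$ of $\cD_k(f)$, so the usual formulas for degeneracy loci \cite{HT} do not compute $d_k(f)$. In this range we also find all the extremal cubics. The \emph{Waring rank} of $f$ is the least number of cubes of linear forms whose sum is $f$.

\begin{THB}
Let $f$ be as in Theorem A, and let $2\leq k\leq n-2$ or $(n,k)=(3,2)$. Then
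$$d_k(f)=\binom{n+2}{k}\quad\Longleftrightarrow\quad f\text{ has Waring rank }n+2.$$
\end{THB}

The case $n=3$ is the classical description of the Sylvester pentahedron through the ten nodes of the Hessian surface (see \cite{Seg,DVG} and \cite[Theorem 4.4]{SS}). The linear spaces in the Hessian of a form of Waring rank $n+2$ were used by Ciliberto and Ottaviani \cite{CO}, and in \cite{Bri}, to recover such a form from its Hessian. Theorem B shows that a single number $d_k(f)$ already detects these forms.

It is then natural to ask which cubics attain the dimension bound. If
\begin{equation}\label{EQ:overlap}
f=f_1(x_0,\dots,x_j)+f_2(x_j,\dots,x_n),\qquad 1\leq j\leq n-1,\tag{$\star$}
\end{equation}
so that the two summands share one variable, then $\cD_{j+1}(f)$ contains a $\bP^{j-1}$. By analogy with Theorem A, one might expect that $\dim\cD_k(f)=k-2$ for some $2\le k\leq n-2$ forces $f$ to have this form. This is false.

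\begin{THC}
A general net of quadrics in $\bP^3$ determines a smooth cubic fourfold $\{f=0\}\subset\bP^5$ such that $\cD_2(f)=\emptyset$ and $\cD_3(f)$ contains a smooth curve of genus $3$ and degree $8$. In no system of coordinates is $f$ of the form \eqref{EQ:overlap}.
\end{THC}

We leave open the classification of all the cubics with $\dim\cD_k(f)=k-2$.

Our main tool is the incidence correspondence $\Gamma_f$ of \cite{AR,BFP2,BFP3}. For the dimension bound, we study how the kernel of $H_f$ moves along a Hessian locus, using an analogue of the shape operators of differential geometry. The degree bound comes from the divisor cut on $\Gamma_f$ by the adjugate of $H_f$, whose class is well known for $n=3$. The extremal case rests on the Hodge index theorem.

Section \ref{SEC:prel} fixes the notation and recalls the results we use. The two bounds of Theorem A are proved in Sections \ref{SEC:dim} and \ref{SEC:deg} (Theorems \ref{THM:dim} and \ref{THM:deg}). Section \ref{SEC:equality} proves Theorem B in three steps, and Section \ref{SEC:nets} proves Theorem C.

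\section{Preliminaries and notation}\label{SEC:prel}

Let $V=\bK^{n+1}$ and let $f$ be a cubic form on $V$. As in the apolar ring of $f$, for $x,y,z\in V$ we write
$$xy=\partial_x\partial_yf\in V^*,\qquad xyz=\partial_x\partial_y\partial_zf\in\bK.$$
Thus $H_f(x)$ is the bilinear form $(y,z)\mapsto xyz$. We denote its rank by $\rk x$ and its kernel by $K_x=\{y\mid xy=0\}$, so that $xV=K_x^\perp$. The \emph{generic rank} of an irreducible subvariety of $V$ or of $\bP^n$ is the rank of its general point.

From now on $f$ is \emph{smooth}, which means that $x^2\neq0$ for all $x\neq0$. Then $x\mapsto x^2$ is a finite morphism $V\to V^*$. The maps $(x,y)\mapsto x\pm y$ are finite on the cone $\{xy=0\}\subset V\times V$, since there they vanish only at the origin. In particular, this cone has dimension at most $n+1$, and so
\begin{equation}\label{EQ:basic}
\dim\cD_k(f)\leq k-1.
\end{equation}
We shall often use the following consequence of characteristic zero: a morphism with finite fibres, restricted to any irreducible subvariety, has injective differential at the general point of that subvariety. For instance, a general $x\in V$ has rank $n+1$.

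Two subsets $U,W$ of $V$, or of $\bP^n$, are \emph{orthogonal} if $UW=0$. Orthogonal vector subspaces meet only in $0$, and $f$ is of Thom-Sebastiani type (TS for short) exactly when $V$ is the sum of two nonzero orthogonal subspaces. Hence, if $f$ is not of TS type, nonzero subspaces $U,W$ satisfy
\begin{equation}\label{EQ:orth}
UW=0\quad\Longrightarrow\quad\dim U+\dim W\leq n.
\end{equation}

Consider the correspondence
$$\Gamma_f=\{([x],[y])\in\bP^n\times\bP^n\mid xy=0\}.$$
Let $\pi_1,\pi_2$ be the two projections and $h_1,h_2$ the pull-backs of the hyperplane class. We need two known results. The second part of the first one goes back to \cite{AR,BFP2}.

\begin{theorem}[{\cite[Section 1]{BFP3}}]\label{THM:Gamma}
For $n\geq2$, the scheme $\Gamma_f$ is a connected complete intersection of $n+1$ divisors of bidegree $(1,1)$. It is singular at $([x],[y])$ if and only if $K_x\cap K_y\neq0$.
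\end{theorem}

It follows that $\Gamma_f$ has trivial dualizing sheaf, and that
\begin{equation}\label{EQ:numbers}
h_1^{a}h_2^{n-1-a}\cdot\Gamma_f=\binom{n+1}{a+1}\qquad(0\leq a\leq n-1).
\end{equation}

\begin{theorem}[{\cite[Theorem A]{CCLMZ}}]\label{THM:positivity}
Let $E\subset\bP^n\times\bP^n$ be an irreducible subvariety of dimension $a+b$, with $a,b\geq0$. Then $h_1^ah_2^b\cdot E>0$ if and only if $\dim\pi_1(E)\geq a$ and $\dim\pi_2(E)\geq b$.
\end{theorem}

The following forms will show that our bounds are sharp (compare \cite[Section 6]{CO}).

\begin{lemma}\label{LEM:Waring}
Let $n\geq3$ and let $f=\sum_{i=0}^{n+1}L_i^3$ be smooth. Then $f$ is not of TS type if and only if any $n+1$ of the linear forms $L_i$ are independent. In this case $\cD_k(f)$ contains $\binom{n+2}{k}$ distinct linear spaces of dimension $k-2$, for every $2\leq k\leq n-1$.
\end{lemma}

\begin{proof}
By smoothness the $L_i$ span $V^*$. If $n+1$ of them are dependent, the remaining one is not in their span, and $f$ is of TS type.

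Assume that any $n+1$ are independent. We have $\partial_xf=3\sum L_i(x)L_i^2$. If exactly $m$ of the numbers $L_i(x)$ are nonzero, then $\rk x=m$ for $m\leq n+1$, and $\rk x\geq n$ for $m=n+2$. So the vanishing of any $n+2-k$ of the $L_i$ defines a $\bP^{k-2}$ in $\cD_k(f)$, and these spaces are distinct. If $f$ were of TS type, the smaller summand of $V$ would have dimension $j\leq n-1$ and would consist of vectors of rank at most $j$. But a general vector in a $j$-dimensional subspace has $m\geq j+1$, a contradiction.
\end{proof}

A general sum of $n+2$ cubes is smooth, since it specializes to the Fermat cubic. Hence there are smooth cubics as in the lemma which are not of TS type.

\section{The dimension of Hessian loci}\label{SEC:dim}

In this section we prove the first bound of Theorem A.

\begin{theorem}\label{THM:dim}
Let $f$ be smooth. If $\dim\cD_k(f)=k-1$ for some $1\leq k\leq n-1$, then $f$ is of Thom-Sebastiani type.
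\end{theorem}

Call an irreducible cone $Z\subset V$ \emph{extremal} if its dimension equals its generic rank $r$, with $1\leq r\leq n$. By \eqref{EQ:basic}, the dimension is never larger than $r$. Let $Z^\circ$ be a sufficiently small dense open set of smooth points of rank $r$. The kernels form a vector bundle
$$\mathcal K_Z=\{(x,y)\mid x\in Z^\circ,\ y\in K_x\},$$
whose total space has dimension $n+1$. For $x\in Z^\circ$ we write $T=T_xZ\subset V$ and $K=K_x$.

\begin{lemma}\label{LEM:split}
If $Z$ is extremal, then $V=T\oplus K$ and $uyz=0$ for all $u\in T$ and $y,z\in K$. In particular, $f|_K$ is smooth.
\end{lemma}

\begin{proof}
The map $x\mapsto x^2$ has injective differential on $Z^\circ$. So $T\cap K=0$, and the dimensions are complementary. Given $u\in T$ and $y\in K$, there is a tangent vector $(u,y')$ to $\mathcal K_Z$ at $(x,y)$. It satisfies $uy+xy'=0$, and evaluating at $z\in K$ gives $uyz=0$. Finally, for $0\neq y\in K$ the nonzero form $y^2$ vanishes on $T$, so it cannot vanish on $K$.
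\end{proof}

We identify $T^\perp$ with $K^*$. The form $\langle u,v\rangle=xuv$ is nondegenerate on $T$. For $y\in K$ and $u\in T$ we have $yu\in K^\perp=xT$, so we can define $S_y\in\End(T)$ by
$$x\cdot S_yu=yu.$$
The operator $S_y$ is self-adjoint, depends linearly on $y$, and satisfies $S_yx=0$. The tangent space to $\mathcal K_Z$ at $(x,y)$ is
\begin{equation}\label{EQ:tangent}
\{(u,-S_yu+z)\mid u\in T,\ z\in K\}.
\end{equation}

\begin{lemma}\label{LEM:Clifford}
There is a linear map $P\colon K^*\to\End(T)$ such that
$$S_yS_z+S_zS_y=2P(yz)\qquad\text{for all }y,z\in K.$$
\end{lemma}

\begin{proof}
Fix $u\in T$ and a formal arc $x+tu+t^2u_2+\cdots$ in $Z^\circ$. Any $y\in K$ extends to an arc $y+ty_1+t^2y_2+\cdots$ in the kernels, with $y_1\in-S_yu+K$. The coefficient of $t^2$ in the product of the two arcs is $u_2y+uy_1+xy_2=0$. Evaluating at $y$ and using Lemma \ref{LEM:split}, we get
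$$\langle S_y^2u,u\rangle=u_2yy.$$
Here $u_2$ does not depend on $y$. A self-adjoint operator is determined by its quadratic form, so $S_y^2$ is a linear function of $y^2\in K^*$. Polarization gives the claim.
\end{proof}

\begin{lemma}\label{LEM:eigen}
For general $(x,y)\in\mathcal K_Z$:
\begin{enumerate}[(a)]
\item $T=\ker S_y\oplus\im S_y$;
\item every nonzero eigenvalue of $S_y^2$ has a one-dimensional eigenspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z'$ be the closure of the second projection of $\mathcal K_Z$. After exchanging the factors, a dense open subset of $\mathcal K_Z$ lies in the bundle of kernels over an open subset of $Z'$. That bundle is irreducible of dimension at most $n+1$. Hence $Z'$ is extremal and $(y,x)$ is general in $\mathcal K_{Z'}$. By Lemma \ref{LEM:split}, both $f|_{K}$ and $f|_{K_y}$ are smooth. Therefore $H_f(y)$ is nondegenerate on $K$, and $H_f(x)$ is nondegenerate on $K_y$.

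If $u\in T$, $z\in K$ and $y(u+z)=0$, then restriction to $K$ gives $z=0$. Thus $K_y=\ker S_y$. This subspace is nondegenerate for $\langle\,,\rangle$, and its orthogonal complement is $\im S_y$.

(b) The map $\varphi\colon\mathcal K_Z\to V^*$ given by $\varphi(x,y)=x^2+y^2=(x+y)^2$ has finite fibres. So the locus where $\dim\ker d\varphi\geq2$ has codimension at least two: otherwise $\ker d\varphi$ would meet the tangent space of a divisor nontrivially at its general point. By \eqref{EQ:tangent},
$$d\varphi(u,-S_yu)=2x\cdot(u-S_y^2u).$$
If $S_y^2$ has an eigenvalue $\mu\neq0$ with an eigenspace of dimension at least two, then $(x,\mu^{-1/2}y)$ lies in that locus. If this happened for general $(x,y)$, the locus would meet the general orbit of the scaling action on $y$. It would then have codimension at most one, a contradiction.
\end{proof}

\begin{lemma}\label{LEM:commute}
For general $x\in Z$, the operators $S_y$, $y\in K$, commute. There is a decomposition $T=T_0\oplus T_1$ such that all of them vanish on $T_0$ and preserve $T_1$, and one of them is invertible on $T_1$.
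\end{lemma}

\begin{proof}
Let $F=\{y\in K\mid y^2=\xi\}$, with $\xi\in K^*$ general. Since $y\mapsto y^2$ is finite, Lemma \ref{LEM:eigen} applies to every point of $F$. The fibre $F$ is reduced and has equations $q_i(y)=\xi_i$, where the quadrics $q_i$ form a regular sequence. The leading forms of the elements of its ideal therefore lie in the ideal of the $q_i$. In particular, no nonzero linear form vanishes on $F$, so $F$ spans $K$.

Put $Q=P(\xi)$, $T_0=\ker Q$ and $T_1=\im Q$. For $y\in F$ we have $S_y^2=Q$. By Lemma \ref{LEM:eigen}(a), $\ker S_y=T_0$ and $\im S_y=T_1$, and $T=T_0\oplus T_1$. By (b), $Q|_{T_1}$ has a single Jordan block for each eigenvalue, so every operator commuting with it is a polynomial in it. This applies to $S_y|_{T_1}$ for all $y\in F$, and the lemma follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:dim}]
By hypothesis there is an extremal cone of generic rank $r\leq n-1$. Choose such a cone $Z$ with $r$ minimal, and take $x\in Z$ general. Then $\dim K\geq2$. If $T_1=0$, then $TK=0$ and $f$ is of TS type.

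Otherwise, the operators $S_y$ have a common eigenvector in $T_1$, whose eigenvalue is a nonzero linear form $\lambda(y)$. By Lemma \ref{LEM:Clifford}, $\lambda(y)^2$ is a linear function of $y^2\in K^*$. So there is $e\in K$ with
$$eyz=\lambda(y)\lambda(z)\qquad\text{for all }y,z\in K.$$
Since $e^2\neq0$, we have $\lambda(e)\neq0$. Put $W=\ker\lambda\neq0$. Then $K=\bK e\oplus W$ and $eW=0$. Moreover, $K_e$ contains $W\oplus\ker S_e$ and $S_ex=0$, so
\begin{equation}\label{EQ:ranke}
\rk e\leq1+\rk S_e\leq r.
\end{equation}

We now let $x$ vary. By \eqref{EQ:basic}, the pairs $(x,[e])$ with $[e]\in\cD_1(f|_{K_x})$ form a variety which is finite over $Z^\circ$. As $x$ is general, we may assume that this variety is \'etale over $Z^\circ$ and that $\rk e$ is constant on each of its components. Let $Z''\subset V$ be the closed cone swept out by $e$ along the component through our pair. By \eqref{EQ:tangent}, the derivative of $e$ in a direction $u\in T$ is $-S_eu$ modulo $K$. Rescaling $e$ gives one more direction, which lies in $K$. Hence $\dim Z''\geq1+\rk S_e$.

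By \eqref{EQ:ranke}, the cone $Z''$ is extremal of generic rank $1+\rk S_e$. The minimality of $r$ gives $\rk S_e=r-1$, and since $x\in T_0$ this means $\im S_e=T_1$. For $w\in W$, the operators $S_w$ and $S_e$ commute by Lemma \ref{LEM:commute} and anticommute by Lemma \ref{LEM:Clifford}. So $S_w$ vanishes on $T_1$, and therefore on $T$. Thus $V=W\oplus(T\oplus\bK e)$ is a sum of two nonzero orthogonal subspaces.
\end{proof}

\section{The degree of Hessian loci}\label{SEC:deg}

In this section and the next, $n\geq3$ and $f$ is smooth and not of TS type. We fix $2\leq k\leq n-1$ and set
$$s=n+1-k.$$
Let $\cZ$ be the set of $(k-2)$-dimensional components of $\cD_k(f)$. By Theorem \ref{THM:dim}, each $Z\in\cZ$ has generic rank exactly $k$. The spaces $\{[x]\}\times\bP(K_x)$, for $[x]\in Z$ of rank $k$, have dimension $s-1$. The closure of their union is a prime divisor $E_Z\subset\Gamma_f$, and
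\begin{equation}\label{EQ:EZ}
h_1^{k-2}h_2^{s-1}\cdot E_Z=\deg Z.
\end{equation}

\begin{lemma}\label{LEM:Delta}
The variety $\Gamma_f$ is normal and irreducible. It carries an effective Cartier divisor $\Delta$ of class $nh_1-2h_2$ which contains each $E_Z$, $Z\in\cZ$, with multiplicity at least $s-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{THM:dim}, the set
$$R=\{(x,w)\in V\times V\mid 1\leq\rk x\leq n-1,\ xw=0\}$$
has dimension at most $n$. The triples $(x,y,z)$ of nonzero pairwise orthogonal vectors map to $R$ with finite fibres, by $(x,y,z)\mapsto(x,y+z)$. Up to scaling, they therefore form a set of dimension at most $n-3$. By Theorem \ref{THM:Gamma}, $\Gamma_f$ is a connected complete intersection which is smooth in codimension one. Hence it is normal and irreducible.

At a general point of $\Gamma_f$, the kernel of $H_f(x)$ is spanned by $y$. So the symmetric matrices $\adj H_f(x)$ and $y\,y^t$ are proportional on all of $\Gamma_f$. The second matrix never vanishes, so
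\begin{equation}\label{EQ:adj}
\adj H_f(x)=\delta\cdot y\,y^t
\end{equation}
for a nonzero section $\delta$ of $\cO_{\Gamma_f}(n,-2)$. Let $\Delta$ be its divisor. The local ring of $\Gamma_f$ along $E_Z$ is a discrete valuation ring, and $H_f(x)$ has corank $s$ over its residue field. By the Smith normal form, all its minors of order $n$ have valuation at least $s-1$.
\end{proof}

\begin{theorem}\label{THM:deg}
One has $d_k(f)\leq\binom{n+2}{k}$. If equality holds, then:
\begin{enumerate}[(a)]
\item each $E_Z$, $Z\in\cZ$, has multiplicity exactly $s-1$ in $\Delta$;
\item every other component $E$ of $\Delta$ satisfies $h_1^{k-2}h_2^{s-1}\cdot E=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The classes $h_1,h_2$ are nef. So Lemma \ref{LEM:Delta}, \eqref{EQ:EZ} and \eqref{EQ:numbers} give
$$(s-1)\,d_k(f)\leq h_1^{k-2}h_2^{s-1}\cdot\Delta=n\binom{n+1}{k}-2\binom{n+1}{k-1}=(s-1)\binom{n+2}{k}.$$
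The last equality follows from $k\binom{n+1}{k}=(s+1)\binom{n+1}{k-1}$. The inequality is strict if (a) or (b) fails.
\end{proof}

Together with Theorem \ref{THM:dim} and Lemma \ref{LEM:Waring}, this proves Theorem A.

\section{The reconstruction of the extremal cubics}\label{SEC:equality}

We now prove Theorem B. One implication follows from Lemma \ref{LEM:Waring} and Theorem A. A smooth sum of at most $n+1$ cubes is of TS type, so the other implication is the following statement.

\begin{theorem}\label{THM:equality}
Let $2\leq k\leq n-2$ or $(n,k)=(3,2)$. If $d_k(f)=\binom{n+2}{k}$, then $f$ is a sum of $n+2$ cubes of linear forms.
\end{theorem}

We keep these hypotheses until the end of the proof. In Step 1 we find a numerical relation on a surface section of $\Gamma_f$. In Step 2 we deduce that the members of $\cZ$ are linear spaces, and we describe their configuration. In Step 3 we recover $f$.

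\subsection{Step 1: a surface in $\Gamma_f$}

\begin{lemma}\label{LEM:pairs}
Let $[x]$ be a general point of $Z\in\cZ$. The pairs of nonzero vectors $y,z\in K_x$ with $yz=0$ form a set of dimension at most $s-1$.
\end{lemma}

\begin{proof}
Put $K=K_x$ and take $w\in K$ general. Choose an arc $(x+tv+\cdots,\ w+tw_1+\cdots)$ in $\Gamma_f$ transverse to $E_Z$. By Theorem \ref{THM:deg}(a) and \eqref{EQ:adj}, the minors of order $n$ of $H_f(x+tv+\cdots)$ generate the ideal $(t^{s-1})$. Over $\bK[[t]]$, this matrix is congruent to the direct sum of an invertible block and a block $tH_f(v)|_K+O(t^2)$ of order $s$. So $H_f(v)|_K$ has rank at least $s-1$. From $vw+xw_1=0$ we get $vwK=0$. Thus the kernel of $H_f(v)|_K$ is exactly $\bK w$.

Suppose that there is an irreducible family of pairs $(y,z)$ as in the statement, of dimension at least $s$. The two maps $w=y+z$ and $\bar w=y-z$ from this family to $K$ have finite fibres, so they are dominant and generically \'etale. Differentiating $w^2=\bar w^2$ at a general point gives $wK=\bar wK$. With $v$ as above we obtain $v\bar wK=0$, so $\bar w\in\bK w$. Then $y$ and $z$ are proportional, which contradicts smoothness.
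\end{proof}

Let $\Lambda_1,\Lambda_2\subseteq\bP^n$ be general linear spaces of codimensions $k-2$ and $s-2$, and put
$$\Sigma=\Gamma_f\cap(\Lambda_1\times\Lambda_2).$$
Both projections of $\Gamma_f$ are birational onto their images. By Bertini's theorems, $\Sigma$ is an irreducible normal surface, smooth wherever $\Gamma_f$ is smooth. Its canonical class is $(k-2)h_1+(s-2)h_2$, and on $\Sigma$ we have
$$h_1^2=\binom{n+1}{k+1},\qquad h_1h_2=\binom{n+1}{k},\qquad h_2^2=\binom{n+1}{k-1}.$$

The divisors $E_Z$ cut on $\Sigma$ a total of $\binom{n+2}{k}$ disjoint lines
$$\ell=\{[x]\}\times(\bP(K_x)\cap\Lambda_2),\qquad[x]\in Z\cap\Lambda_1,\quad Z\in\cZ.$$
By Lemma \ref{LEM:pairs} and Theorem \ref{THM:Gamma}, the singular points of $\Gamma_f$ have codimension at least two in $\{[x]\}\times\bP(K_x)$. So $\Sigma$ is smooth along each $\ell$, and adjunction gives $\ell^2=-s$. Let $A$ be the sum of these lines, which is a Cartier divisor.

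\begin{lemma}\label{LEM:Hodge}
On $\Sigma$ we have the numerical equivalence $A\equiv(k+1)h_1-sh_2$.
\end{lemma}

\begin{proof}
Put $G=A-(k+1)h_1+sh_2$. Since $h_1\cdot\ell=0$ and $h_2\cdot\ell=1$, we have $G\cdot\ell=0$ for every $\ell$. Moreover,
\begin{align*}
G\cdot h_1&=-(k+1)\binom{n+1}{k+1}+s\binom{n+1}{k}=0,\\
G\cdot h_2&=\binom{n+2}{k}-(k+1)\binom{n+1}{k}+s\binom{n+1}{k-1}=0.
\end{align*}
So $G^2=0$ and $G\cdot(h_1+h_2)=0$. The Hodge index theorem, applied on a resolution of $\Sigma$, gives $G\equiv0$.
\end{proof}

Assume first that $s\geq3$. Let $E$ be a component of $\Delta$, different from the $E_Z$, which meets $\Sigma$. Then $\dim\pi_1(E)\geq k-2$ and $\dim\pi_2(E)\geq s-2$. By Theorems \ref{THM:deg}(b) and \ref{THM:positivity}, $Y=\pi_2(E)$ has dimension exactly $s-2$. The general fibre of $E\to Y$ has dimension $k-1$, so $Y\subseteq\cD_s(f)$. By Theorem \ref{THM:dim}, the generic rank of $Y$ is $s$, and the general fibre is the whole of $\bP(K_y)$.

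Let $\cY$ be the set of these varieties $Y$. The corresponding components of $\Delta$ cut on $\Sigma$ the disjoint lines
\begin{equation}\label{EQ:m}
m=(\bP(K_y)\cap\Lambda_1)\times\{[y]\},\qquad[y]\in Y\cap\Lambda_2,\quad Y\in\cY.
\end{equation}
We can therefore write $\Delta|_\Sigma=(s-1)A+(s-2)B$, where $B=\sum\beta_mm$ is a $\mathbb Q$-Cartier divisor and all $\beta_m>0$. Lemmas \ref{LEM:Delta} and \ref{LEM:Hodge} give
\begin{equation}\label{EQ:B}
B\equiv-kh_1+(s+1)h_2,\qquad A+B\equiv h_1+h_2.
\end{equation}

In the remaining case $n=3$, $k=s=2$, we set $\cY=\cZ$ and define the lines $m$ by \eqref{EQ:m}. The divisor $B$ will not be needed in this case.

\subsection{Step 2: a configuration of linear spaces}

For $Z\in\cZ$ and $Y\in\cY$, the general space $\Lambda_1\times\Lambda_2$ misses any given proper closed subset of $Z\times Y$. So a line $\ell$ over $Z$ meets a line $m$ over $Y$ if and only if $Z$ and $Y$ are orthogonal. In that case the two lines have different tangent directions, and $\ell\cdot m=1$. Lemma \ref{LEM:Hodge} gives $A\cdot m=k+1$, that is,
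\begin{equation}\label{EQ:count}
\sum_{Z\in\cZ,\ ZY=0}\deg Z=k+1\qquad\text{for every }Y\in\cY.
\end{equation}

\begin{lemma}\label{LEM:linear}
The members of $\cY$ and of $\cZ$ are linear spaces. On each of them, the kernel of $H_f$ at a general point is constant.
\end{lemma}

\begin{proof}
Let $[y]\in Y$ be general. The varieties $Z$ in \eqref{EQ:count} are hypersurfaces in $\bP(K_y)\simeq\bP^{k-1}$ of total degree greater than one, so they span it. Hence $K_y$ does not depend on $y$. By \eqref{EQ:orth}, the cone over $Y$ spans a space of dimension at most $n-k=s-1$. So $Y$ is linear and carries a single line $m$.

We claim that each $Z$ is orthogonal to at least two members of $\cY$. For $n=3$ this follows from \eqref{EQ:count}, because $\cY=\cZ$. Let $s\geq3$. By \eqref{EQ:B}, every line $\ell$ satisfies
\begin{equation}\label{EQ:beta}
\sum_{m\cap\ell\neq\emptyset}\beta_m=s+1.
\end{equation}
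If some $\ell$ meets only one line $m$, then $\beta_m=s+1$. So none of the $k+1$ lines $\ell$ which meet $m$ meets another component of $B$. These lines and $m$ then form a connected component of the support of $A+B$. This support is connected, since $A+B$ is ample. We get $\binom{n+2}{k}=k+1$, which is absurd. This proves the claim.

For general $[x]\in Z$, two members of $\cY$ orthogonal to $Z$ are distinct hyperplanes of $\bP(K_x)$, so they span it. Hence $K_x$ is constant, and $Z$ is linear by \eqref{EQ:orth}.
\end{proof}

Write $Z=\bP(T_Z)$ and $Y=\bP(W_Y)$, and denote their constant kernels by $K_Z$ and $U_Y$. Then
$$\dim T_Z=k-1,\qquad\dim U_Y=k,\qquad\dim W_Y=s-1,\qquad\dim K_Z=s.$$
If $Z$ and $Y$ are orthogonal, then $T_Z\subset U_Y$ and $W_Y\subset K_Z$. Moreover, in that case
\begin{equation}\label{EQ:disjoint}
U_Y\cap K_Z=0.
\end{equation}
Indeed, a nonzero $e$ in this intersection would give the $s$-dimensional family $W_Y\times\bK e$ of orthogonal pairs in $K_Z$, against Lemma \ref{LEM:pairs}.

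\begin{lemma}\label{LEM:diagonal}
Let $Y\in\cY$, and let $Z_0,\dots,Z_k$ be the members of $\cZ$ orthogonal to it. There is a basis $L_0,\dots,L_k$ of $W_Y^\perp$ such that:
\begin{enumerate}[(a)]
\item $\partial_uf=\partial_u(L_0^3+\dots+L_k^3)$ for all $u\in U_Y$;
\item $T_{Z_i}=U_Y\cap\ker L_i$ and $K_{Z_i}=\bigcap_{j\neq i}\ker L_j$;
\item any $k$ of the forms $L_i$ are independent on $U_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=U_Y$ and $W=W_Y$, and write $K_{Z_i}=W\oplus\bK e_i$. For $u\in U$, the form $H_f(u)$ descends to the $(k+1)$-dimensional space $V/W$. It is nondegenerate there for general $u$, since $\bP(U)\not\subseteq\cD_k(f)$ by Theorem \ref{THM:dim}.

Take $u,u'\in U$ general. The hyperplanes $T_{Z_i}\subset U$ are distinct, so the scalars $c_i$ defined by $u'-c_iu\in T_{Z_i}$ are distinct. The class of $e_i$ is an eigenvector of $H_f(u)^{-1}H_f(u')$ on $V/W$, with eigenvalue $c_i$. Hence the $e_i$ give a basis of $V/W$. Let $L_0,\dots,L_k$ be the dual basis.

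For $i\neq j$, the linear form $e_ie_j$ vanishes on $T_{Z_i}+T_{Z_j}=U$. Therefore
$$\partial_uf=\sum_{i=0}^k\lambda_i(u)L_i^2\qquad\text{for all }u\in U,$$
where $\lambda_i$ is a nonzero linear form on $U$ with kernel $T_{Z_i}$. The symmetry of second derivatives gives $\lambda_i(u)L_i(u')=\lambda_i(u')L_i(u)$, so $L_i|_U$ is a multiple of $\lambda_i$.

By \eqref{EQ:disjoint}, the image of $U$ in $V/W$ is a hyperplane containing none of the $e_i$. So all the coefficients in its equation $\sum a_iL_i=0$ are nonzero, which is (c). In particular $L_i|_U\neq0$, and (b) follows. We obtain (a) by rescaling $L_i$ so that $\lambda_i=3L_i|_U$.
\end{proof}

\begin{lemma}\label{LEM:valence}
Each $Z\in\cZ$ is orthogonal to exactly $s+1$ members of $\cY$.
\end{lemma}

\begin{proof}
For $n=3$ this is \eqref{EQ:count}. Let $s\geq3$, and let $m$ be the line over $[y]\in Y$. If $\Gamma_f$ is singular at $([u],[y])$, then $uu'=0$ for some nonzero $u'\in U_Y$. By Lemma \ref{LEM:diagonal}(a), this means that $L_i(u)L_i(u')=0$ for all $i$. By (c), at least two of the $L_i(u')$ are nonzero, and so $[u]$ lies in a fixed subset of codimension two in $\bP(U_Y)$. Hence $\Sigma$ is smooth along $m$, and adjunction gives $m^2=-k$.

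By \eqref{EQ:B}, we also have $\beta_mm^2=B\cdot m=-k$. So $\beta_m=1$ for all $m$, and \eqref{EQ:beta} gives the claim.
\end{proof}

\subsection{Step 3: the sum of cubes}

\begin{proof}[Proof of Theorem \ref{THM:equality}]
Fix $Z\in\cZ$ and put $T=T_Z$, $K=K_Z$. Let $t$ be a linear form with kernel $T\oplus K$. Let $Y_0,\dots,Y_s$ be the members of $\cY$ orthogonal to $Z$, and write $U_{Y_j}=T\oplus\bK v_j$. By \eqref{EQ:disjoint}, $t(v_j)\neq0$.

In the basis which Lemma \ref{LEM:diagonal} attaches to $Y_j$, let $M_j$ be the form corresponding to $Z$. It vanishes on $T$ but not on $v_j$, and its kernel in $K$ is $W_{Y_j}$. The other $k$ forms of that basis vanish on $K$. For $i\neq j$, the forms $M_i,M_j$ are independent on $K$, so $M_i,M_j,t$ are independent.

Let $L_1,\dots,L_k$ be the other $k$ forms attached to $Y_0$, and put $g=f-\sum_{i=1}^kL_i^3$. By Lemma \ref{LEM:diagonal}(a), $\partial_ug=0$ for all $u\in T$. By the same lemma, the quadric $\partial_{v_j}(g-M_j^3)$ lies in $\Sym^2K^\perp$. It also lies in $\Sym^2T^\perp$, so it is a multiple of $t^2$. Thus
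$$\partial_{v_j}g=3M_j(v_j)M_j^2+b_jt^2,\qquad b_j\in\bK,\quad b_0=0.$$
For $i\neq j$, the identity $\partial_{v_i}\partial_{v_j}g=\partial_{v_j}\partial_{v_i}g$ now gives
$$M_j(v_i)=0\qquad\text{and}\qquad b_jt(v_i)=b_it(v_j).$$
Taking $i=0$, we find that all the $b_j$ vanish. Moreover, $v_0,\dots,v_s$ are independent modulo $T$, so they form a basis of $V/T$. Hence all the first derivatives of $g-\sum_jM_j^3$ are zero, and
$$f=\sum_{i=1}^kL_i^3+\sum_{j=0}^sM_j^3.$$
This is a sum of $k+s+1=n+2$ cubes.
\end{proof}

\begin{remark}
Theorem B does not extend to $k=n-1$ when $n\geq4$. The determinantal scheme $\cD_{n-1}(f)$ has the expected codimension three, so it is Cohen-Macaulay of degree $\binom{n+2}{3}$ (see \cite{HT} for the degree). It is therefore reduced for the cubics of Lemma \ref{LEM:Waring} which are not of TS type, and hence for the general cubic. So the general cubic attains the bound, while a dimension count shows that its Waring rank exceeds $n+2$.
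\end{remark}

A point $p\in X$ is an \emph{Eckardt point} if the tangent hyperplane section at $p$ is a cone with vertex $p$. A smooth cubic has at most $3\binom{n+1}{2}$ Eckardt points, and the Fermat cubic attains this number \cite{CCS}. The bound drops once the TS cubics are excluded.

\begin{corollary}
A smooth cubic $X\subset\bP^n$, $n\geq3$, which is not of TS type has at most $\binom{n+2}{2}$ Eckardt points. Equality holds if and only if $n$ is odd and $X$ is projectively equivalent to the diagonal cubic $\sum_{i=0}^{n+1}z_i^3=\sum_{i=0}^{n+1}z_i=0$.
\end{corollary}

\begin{proof}
The polar quadric of an Eckardt point contains the tangent hyperplane, so the point lies in $\cD_2(f)$. Conversely, every point of $X\cap\cD_2(f)$ is an Eckardt point. The bound follows from Theorem A. If equality holds, Theorem B and Lemma \ref{LEM:Waring} let us write $X$ as $\sum c_iz_i^3=\sum z_i=0$. The points of $\cD_2(f)$ are those with exactly two nonzero coordinates, and they all lie on $X$ if and only if the $c_i$ are equal. This cubic is singular exactly when some vector with entries $\pm1$ has sum zero, that is, when $n$ is even.
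\end{proof}

\section{Hessian loci and nets of quadrics}\label{SEC:nets}

In this section we prove Theorem C. Let $N=\bK^3$ and $F=\bK^4$, and let $a\mapsto M_a$ be a general linear map $N\to\Sym^2F^*$. The discriminant $C=\{\det M_a=0\}\subset\bP(N)$ is a smooth quartic. For $[a]\in C$, the matrix $M_a$ has rank three, and $\adj M_a=w_aw_a^t$ for a vector $w_a$ spanning its kernel.

The vectors $w_a$ span $F$. Indeed, if $\xi\in F^*$ kills all of them, the cubic entries of $\adj(M_a)\xi$ vanish on $C$. They are then identically zero, so $\xi=0$.

The skew-symmetric matrix $M_b\adj(M_a)M_c-M_c\adj(M_a)M_b$ is alternating in $b,c$, and it vanishes for $b=a$. Hence
\begin{equation}\label{EQ:psi}
M_b\adj(M_a)M_c-M_c\adj(M_a)M_b=\det(a,b,c)\,\psi(a^2)
\end{equation}
for a linear map $\psi\colon\Sym^2N\to\bigwedge^2F^*$. Expressions of this kind are classical in the invariant theory of nets of quadrics (see \cite{Giz}). Set $V=\bigwedge^2F$, and use the volume form to regard $\psi$ as a map to $V$. We also have a linear map
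$$\Phi\colon\Sym^2N\to\Sym^2V^*,\qquad\Phi(a^2)={\textstyle\bigwedge^2}M_a.$$

\begin{lemma}\label{LEM:open}
The map $\psi$ is an isomorphism, and the quadrics in the image of $\Phi$ have no common zero in $\bP(V)$.
\end{lemma}

\begin{proof}
Both conditions are open, so one example for each is enough. Let $l_1,\dots,l_4$ be general linear forms on $N$. The six products $l_il_j$, $i<j$, form a basis of $\Sym^2N^*$. For $M=\diag(l_1,\dots,l_4)$ we have $\Phi(a^2)=\sum_{i<j} l_i(a)l_j(a)p_{ij}^2$ in Pl\"ucker coordinates. So the image of $\Phi$ contains all the $p_{ij}^2$, which proves the second statement.

Now add off-diagonal entries $\varepsilon b_{ij}$, where the $b_{ij}=b_{ji}$ are general linear forms. To first order in $\varepsilon$, the contribution of each $b_{ij}$ to \eqref{EQ:psi} can be computed separately, in a block of order two. Writing $\{i,j,p,q\}=\{1,2,3,4\}$, this gives
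$$\psi(a^2)_{ij}=\varepsilon\det(l_i,b_{ij},l_j)\,l_p(a)l_q(a)+O(\varepsilon^2).$$
Hence $\psi$ is an isomorphism for general $\varepsilon$.
\end{proof}

\begin{lemma}\label{LEM:symmetric}
The trilinear form $\theta(\alpha,\beta,\gamma)=\Phi(\alpha)(\psi\beta,\psi\gamma)$ on $\Sym^2N$ is symmetric.
\end{lemma}

\begin{proof}
The form is symmetric in $\beta,\gamma$, and the squares of the points of $C$ span $\Sym^2N$. So it suffices to show that $\theta(a^2,b^2,c^2)$ is invariant under cyclic permutations, for $[a],[b],[c]\in C$ with $\det(a,b,c)=1$.

Take first $[b],[c]\in C$, and take $a$ with $\det(a,b,c)=1$ and $M_a$ invertible. By \eqref{EQ:psi},
$$\psi(b^2)=M_cw_b\wedge M_aw_b,\qquad\psi(c^2)=M_aw_c\wedge M_bw_c.$$
By Jacobi's formula for complementary minors, the form $\bigwedge^2M_a$ on $\bigwedge^2F$ corresponds to $\det(M_a)\bigwedge^2M_a^{-1}$ on $\bigwedge^2F^*$. Since $M_bw_b=M_cw_c=0$, we obtain
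\begin{align*}
\theta(a^2,b^2,c^2)&=\det(M_a)\det\begin{pmatrix}0&w_b^tM_cM_a^{-1}M_bw_c\\ w_b^tM_aw_c&0\end{pmatrix}\\
&=-\big(w_b^tM_c\adj(M_a)M_bw_c\big)\big(w_b^tM_aw_c\big).
\end{align*}
The last expression is polynomial in $a$, so it remains valid for $[a]\in C$. There it equals
$$-(w_a^tM_cw_b)(w_b^tM_aw_c)(w_c^tM_bw_a),$$
which is cyclically invariant.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas \ref{LEM:open} and \ref{LEM:symmetric}, there is a cubic form $f$ on $V\simeq\bK^6$ such that
$$H_f(\psi\alpha)=\Phi(\alpha)\qquad\text{for all }\alpha\in\Sym^2N.$$
Its first derivatives span the image of $\Phi$, so $f$ is smooth. For $[a]\in C$, put $x_a=\psi(a^2)$. These points describe the Veronese image of $C$, which is a smooth curve of genus $3$ and degree $8$ spanning $\bP^5$. The form $H_f(x_a)=\bigwedge^2M_a$ has kernel $w_a\wedge F$ and rank three. So this curve lies in $\cD_3(f)$.

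Suppose that $[p]\in\cD_2(f)$. The alternating forms $\omega_a=p\,x_a\in V^*=\bigwedge^2F^*$ span the space $pV$, which has dimension one or two. Each $\omega_a$ vanishes on $K_{x_a}=w_a\wedge F$, so $w_a$ lies in its kernel. If $\dim pV=1$, a single nonzero form has all the $w_a$ in its kernel. This is impossible, since they span $F$. If $\dim pV=2$, the points $[\omega_a]$ are dense in the line $\bP(pV)$, which therefore consists of decomposable forms. Such a pencil has a common factor $0\neq\xi\in F^*$. Then $\xi(w_a)=0$ for all $a$, which is again impossible. Hence $\cD_2(f)=\emptyset$.

Finally, an expression \eqref{EQ:overlap} would give orthogonal subspaces $U,W\subset V$ of dimensions $(1,4)$ or $(2,3)$. In the first case $\bP(U)\subseteq\cD_2(f)$. In the second case, the determinant of $H_f(u)$ on the three-dimensional space $V/W$ vanishes at some point of the line $\bP(U)$, and this point lies in $\cD_2(f)$. Both cases are therefore excluded.
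\end{proof}

\end{document}
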